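\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ssb}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.} {\em #1.}\quad
\addcontentsline{toc}{subsection}{\protect\numberline{\thesubsection}#1}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\scrim}{\Im^-}
\newcommand{\oM}{\overline M}
\newcommand{\hM}{\widehat M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\pa}{\partial}
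\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\noindent{\LARGE\bf Cosmological horizons without symmetry: existence, Hadamard property and purity of the preferred state.}

\bigskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
{\small\noindent{\bf Abstract.}
Dappiaggi, Moretti and Pinamonti showed that the vacuum of a past cosmological horizon induces a preferred state $\lambda_M$ for a Klein-Gordon field in the bulk, provided that restriction to the horizon preserves the symplectic form. They verified this hypothesis on certain Friedmann-Robertson-Walker spacetimes. We prove it, for every positive effective mass, on spacetimes with a smooth horizon which are $C^2$-close to de Sitter space near past timelike infinity. No symmetry or rate of convergence is assumed, no smallness is required at later times, and the horizon may expand and shear. The state $\lambda_M$ is Hadamard. It is pure if and only if almost every generator of the horizon is future complete. More generally, the von Neumann algebra of any open past set equals the algebra of the part of the horizon contained in it. For the chronological past of an event this is a type III$_1$ factor, whose modular group dilates the horizon generators. The results also cover inflationary models in which only the conformal metric is regular at the horizon. Examples show that a condition at past timelike infinity is needed, and that effective mass zero cannot be included.}

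\tableofcontents

\section{Introduction}

A generic curved spacetime has no symmetry with which to single out a vacuum. A null boundary can take over this role: its generators carry an affine parameter, hence a notion of positive frequency, and a state defined on the boundary can be pulled back to the bulk. In cosmology the natural boundary is the past horizon $\scrim$ of an inflating universe. The state obtained from it is the candidate for a Bunch-Davies vacuum on backgrounds other than de Sitter space.

This construction is due to Dappiaggi, Moretti and Pinamonti \cite{DMP1}. Their class of expanding universes need not be homogeneous or isotropic, but their bulk theorems are conditional. They assume that solutions of the field equation restrict to suitably decaying functions on $\scrim$, and that no symplectic flux escapes through past timelike infinity $i^-$. This was checked by mode analysis on de Sitter space, and on spatially flat Friedmann-Robertson-Walker (FRW) spacetimes with scale factor $a=\gamma/\tau+O(\tau^{-2})$ and effective mass $\mu^2:=m^2\gamma^2+12\xi>2$. The problems of enlarging this range, and of proving that the induced state $\lambda_M$ is pure and Hadamard, were left open there.

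The same authors then proved the Hadamard property on FRW backgrounds \cite{DMP2}. They reached all $\mu^2>0$ when the mode equation differs from the de Sitter one by $O(\tau^{-5})$, and $\mu^2>2$ when it differs by $O(\tau^{-3})$. Related FRW states, including power-law models, are studied in \cite{DHP}; see \cite{DMP3} for a review. Without symmetry, the closest results are those of Moretti on null infinity \cite{Mo} and of G\'erard and Wrochna on light cones \cite{GW}, the latter including purity. Both use a regular tip of the cone. Adding such a tip to a cosmological horizon by a conformal change makes the potential of the field equation singular, except in the conformally invariant case. For black holes, decay estimates on stationary and spherically symmetric backgrounds replace the tip \cite{DMP4,HWZ}. To our knowledge the hypothesis of \cite{DMP1} has not been verified on a general class of inhomogeneous universes.

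Here we prove it on spacetimes which are close to de Sitter space in a neighbourhood of $i^-$, for every $\mu^2>0$ (Theorem \ref{thm:embed}). The perturbation need not decay, and the conformal Killing field and the Bondi form of the horizon used in \cite{DMP1} are not needed. We show that $\lambda_M$ is Hadamard (Theorem \ref{thm:had}). We identify the von Neumann algebra of every open past set with a horizon algebra (Theorem \ref{thm:rec}), and deduce that purity is equivalent to almost everywhere completeness of the generators (Corollary \ref{cor:pure}). Even on FRW backgrounds the results go further than \cite{DMP1,DMP2}: an $o(\tau^{-2})$ perturbation of the mode equation suffices for existence and purity, and the horizon may be a curvature singularity (Corollary \ref{cor:frw}).

All of this follows from one estimate, which bounds the one-particle norm of the horizon data of a solution by the $L^2$ norm of its source. Exponential decay on de Sitter space and on various classes of perturbations is well known \cite{Va,HV}. We need it for non-decaying perturbations and bounded potentials, and prove it with one explicit multiplier, in the spirit of the red-shift method \cite{DR}. The horizon vacuum goes back to \cite{KW}, the rescaling of horizon data by the area element is as in \cite{GW}, and the use of Hilbert space valued distributions comes from \cite{SVW}. The modular theory of algebras on null surfaces is also known \cite{SV,Wa,MTW}, and it has been applied to FRW observers in \cite{KLS}. What we add to it is the proof that these are the bulk algebras, in the absence of any symmetry.

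\ssb{Notation and conventions}
The signature is $-+++$ and $\Box=\nabla^a\nabla_a$. The open unit ball of $\bR^3$ is $B$, and $d\omega$ is the standard measure on $\bS^2$. Scalar products are antilinear in the first entry. The retarded and advanced Green operators are $E^+$ and $E^-$, and $E=E^--E^+$; see \cite{BGP}. Functions in $C_0^\infty$ of a manifold with boundary need not vanish at the boundary. The letters $C,c$ denote positive constants which may change from line to line.

\ssb{Outline of the paper}
Section 2 describes the backgrounds. Section 3 contains the estimates for classical solutions. Section 4 constructs the state, establishes its properties and discusses examples. Section 5 lists open issues. The longer proofs are in the Appendix.

\section{Universes with a cosmological horizon and a nearly de Sitter past}

\ssb{The de Sitter model}\label{sec:model}
De Sitter space of unit radius is the hyperboloid $-(Y^0)^2+|X|^2+(Y^4)^2=1$, with $X\in\bR^3$. Its expanding patch is $Y^0+Y^4>0$. In the coordinates defined by $Y^0+Y^4=-1/\tau$ and $X=-x/\tau$, the metric is $\tau^{-2}(-d\tau^2+dx^2)$. The past horizon is $Y^0+Y^4=0$.

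To obtain coordinates regular on the horizon, put $e^{-s}=Y^4-Y^0$. Then $-1/\tau=e^s(1-|X|^2)$. The static patch together with its past horizon becomes $\bR\times\overline B$, with metric
\begin{equation}\label{g0}
g_0=-ds^2+|dX+X\,ds|^2 .
\end{equation}
The horizon is $|X|=1$, and $i^-$ corresponds to $s\to-\infty$. Any other Hubble rate is reduced to this one by a constant rescaling.

\ssb{Admissible backgrounds}
We study the operator $P=-\Box+q$ on the following class.

\begin{definition}\label{def:adm}
Let $\mu>0$. Let $\oM=\bR\times\overline B$, with coordinates $(s,X)$, interior $M$ and boundary $\scrim$. A pair $(g,q)$ is an {\bf admissible background} with effective mass $\mu$ if the following hold.
\begin{enumerate}
\item $g$ is a Lorentzian metric, smooth up to the boundary. The slices $\Sigma_s=\{s\}\times\overline B$ are spacelike, and $s$ increases towards the future.
\item $\scrim$ is null, and future-directed timelike vectors at $\scrim$ point into $M$.
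\item $q$ is real, smooth in $M$ and bounded on compact subsets of $\oM$.
\item For $s\le0$ one has $|q-\mu^2|\le\epsilon_\mu$ and $|\pa^\alpha(g-g_0)_{ab}|\le\epsilon_\mu$ for $|\alpha|\le2$, in the coordinates $(s,X)$.
\end{enumerate}
Here $\epsilon_\mu>0$ depends only on $\mu$. It is fixed in the proofs of Propositions \ref{prop:geo} and \ref{prop:decay} and in subsection \ref{sec:gen}. We call $q$ {\bf conormal} if $V_1\cdots V_nq$ is bounded on compact subsets of $\oM$ for all $n$ and all smooth vector fields $V_i$ tangent to $\scrim$.
\end{definition}

\begin{remark}
{\bf (1)} The Klein-Gordon equation has $q=m^2+\xi R$, which is smooth on $\oM$ and hence conormal. If $g-g_0\to0$ in $C^2$ as $s\to-\infty$, at any rate, then $q\to m^2+12\xi$. Condition 4 then holds after a shift of $s$, whenever $m^2+12\xi>0$.

{\bf (2)} Let $g=g_0+k$, where $k$ is any symmetric tensor with $k(\pa_s,\cdot)=0$ on $\scrim$. Then $\scrim$ stays null. If $k$ is $C^2$-small we obtain admissible metrics with an arbitrary small perturbation in the interior and of the metric induced on the sections of $\scrim$. These have in general no symmetry, and their horizons expand and shear.

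{\bf (3)} No smallness is required for $s>0$. The whole expanding patch of de Sitter space is admissible, as shown in the proof of Corollary \ref{cor:frw}.
\end{remark}

A {\bf past set} is a non-empty, relatively open $O\subset\oM$ which contains the causal past in $\oM$ of each of its points. Examples are $\oM$, the sets $\{s<s_1\}$, and the chronological past of an event of $M$ or of an observer.

\begin{proposition}\label{prop:geo}
On an admissible background the following hold.

{\bf (a)} The metric extends to a globally hyperbolic metric on $\hM=\bR\times\bR^3$, for which the level sets of $s$ are Cauchy surfaces, $J^+(M)\subset M$ and $J^+(\oM)\subset\oM$. In particular $M$ is globally hyperbolic.

{\bf (b)} Every null geodesic of $M$, followed to the past, meets $\scrim$ transversally.

{\bf (c)} Every past set contains $\{s\le s_0\}$ for some $s_0$.
\end{proposition}

\noindent The proof is in the Appendix. By (a), causal relations between points of $\oM$ may be computed in $\hM$. If $\mathcal K\subset M$ is compact, then $J^+(\mathcal K)\cap\{s\le s_1\}$ is a compact subset of $M$.

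\ssb{The generators of the horizon}\label{sec:gen}
Let $L$ be the null tangent field of $\scrim$ with $Ls=1$. Label each generator by the point $\omega\in\bS^2$ at which it crosses $s=0$. In the coordinates $(s,\omega)$ on $\scrim$ we have $L=\pa_s$. Write the area element of the sections of $\scrim$ as $dA=J^2d\omega$, with $J>0$. If $\nabla_LL=\kappa L$, an affine parameter $\ell$ is defined by
\[
\pa_s^2\ell=\kappa\,\pa_s\ell,\qquad \ell=0,\quad\pa_s\ell=1\quad\text{at }s=0 .
\]
For $g_0$ one has $\kappa=-1$ and $J=1$. Both $\kappa$ and the expansion $2\pa_s\log J$ are expressed through $g$ and its first derivatives. For small $\epsilon_\mu$ we therefore have
\begin{equation}\label{kappa}
|\kappa+1|\le\tfrac12,\qquad|\pa_s\log J|\le1\qquad(s\le0).
\end{equation}
It follows that $\ell\to-\infty$ as $s\to-\infty$, and that $\pa_s\ell\le1+\frac32|\ell|$ for $s\le0$. Thus
\[
\scrim=\{(\ell,\omega):\ell<\ell_+(\omega)\},\qquad\ell_+(\omega)\in(0,+\infty].
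\]
The generator $\omega$ is {\bf future complete} if $\ell_+(\omega)=+\infty$. Functions on $\scrim$ are extended by zero to $\bR\times\bS^2$.

\section{Classical solutions and their horizon data}

\ssb{Advanced solutions and their decay}
For a function $u$ on $\oM$ set
\[
\cE_s[u]=\int_{\Sigma_s}\big(|u|^2+|\pa u|^2\big)\,dX,\qquad
\cF_s[u]=\int_{\pa\Sigma_s}\big(|u|^2+|\pa_\parallel u|^2\big)\,dS .
\]
Here $\pa$ comprises all four coordinate derivatives, $\pa_\parallel$ comprises those tangent to $\scrim$, and the norms and measures are Euclidean. A {\bf slab} is a set $[s_0,s_1]\times\overline B$. The next two propositions are proved in the Appendix.

\begin{proposition}\label{prop:G}
Let $f\in L^2(\oM)$ have compact support in $\{s<s_1\}$. There is exactly one distribution $u=Gf$ on $M$ which solves $Pu=f$ and vanishes for large $s$. It vanishes for $s\ge s_1$, and
\begin{equation}\label{local}
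\sup_{s_0\le s\le s_1}\cE_s[u]+\int_{s_0}^{s_1}\cF_s[u]\,ds\le C(s_0,s_1)\,\|f\|_{L^2}^2 .
\end{equation}
On each slab $u$ is the limit, in the norm defined by the left-hand side, of functions $u_n$ smooth up to the boundary with $Pu_n\to f$ in $L^2$. If $f\in C_0^\infty(M)$, then $Gf=E^-f$.
\end{proposition}

\noindent The approximation by $u_n$ justifies all the integrations by parts below.

\begin{proposition}\label{prop:decay}
There are $C,c>0$, depending only on $\mu$, with the following property. If $s_0\le0$ and $f$ vanishes for $s\le s_0$, then $u=Gf$ satisfies
\begin{equation}\label{decay}
\cE_s[u]+\int_{-\infty}^s\cF_{s'}[u]\,ds'\le Ce^{c(s-s_0)}\cE_{s_0}[u]\qquad(s\le s_0).
\end{equation}
\end{proposition}

\ssb{The space of horizon data}
For a function $\psi$ on $\scrim$ put
\[
\|\psi\|_*=\sum_{j\in\mathbb Z}\Big(\int_j^{j+1}\!\!\int_{\bS^2}\big(|\psi|^2+|\pa_s\psi|^2\big)\,d\omega\,ds\Big)^{1/2}.
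\]
Let $\cS(\scrim)$ be the space of real $\psi$ which vanish for large $s$ and have $\|\psi\|_*<\infty$. It carries the non-degenerate symplectic form
\[
\sigma(\psi_1,\psi_2)=\int(\psi_2\,\pa_\ell\psi_1-\psi_1\,\pa_\ell\psi_2)\,d\ell\,d\omega .
\]
The integral keeps its form when $\ell$ is replaced by $s$, so it converges absolutely. The one-particle space and the positive-frequency map are those of \cite{DMP1}:
\[
\cH=L^2(\bR^+\times\bS^2;2k\,dk\,d\omega),\qquad
K\psi=\widehat\psi\,\big|_{k>0},\qquad
\widehat\psi(k,\omega)=\int\frac{e^{ik\ell}}{\sqrt{2\pi}}\,\psi(\ell,\omega)\,d\ell .
\]
The bound on $\pa_s\ell$ gives $\psi\in L^2((1+|\ell|)^{-1}d\ell\,d\omega)$, so the transform exists as a tempered distribution for almost every $\omega$. We extend $K$ complex-linearly.

\begin{lemma}\label{lem:K}
If $\psi$ vanishes for $s\ge s_1$, then $\|K\psi\|\le C(s_1)\|\psi\|_*$. Moreover $\sigma(\psi_1,\psi_2)=-2\,\mathrm{Im}\langle K\psi_1,K\psi_2\rangle$ on $\cS(\scrim)$.
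\end{lemma}

\begin{proof}
Take a partition of unity $\chi(s-j)$, $j\in\mathbb Z$, with $\chi\in C_0^\infty(-1,1)$, and put $\psi_j=\chi(s-j)\psi$. Let $\kappa_j=\sup_{|s-j|\le1}|\kappa|$. On the support of $\psi_j$, the factor $\pa_s\ell$ varies along each generator by a ratio of at most $e^{2\kappa_j}$. The Plancherel and Cauchy-Schwarz inequalities give
\[
\|K\psi_j\|^2\le2\int_{\bS^2}\|\psi_j\|_{L^2(d\ell)}\|\pa_\ell\psi_j\|_{L^2(d\ell)}\,d\omega
\le2e^{\kappa_j}\|\psi_j\|_{L^2(ds\,d\omega)}\|\pa_s\psi_j\|_{L^2(ds\,d\omega)} .
\]
By \eqref{kappa} the $\kappa_j$ with $j\le s_1+1$ are bounded. So $\sum_jK\psi_j$ converges in $\cH$, with the stated bound. Its sum is $K\psi$, because $\sum_j\psi_j$ converges to $\psi$ in the weighted $L^2$ space above. The identity for $\sigma$ is Plancherel's formula for compactly supported data, and it extends by continuity.
\end{proof}

The {\bf horizon data} of a function $u$ on $\oM$ are $\Gamma u:=J\,u|_{\scrim}$. Since $J^2d\omega=dA$, \eqref{kappa} gives
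\[
\int_{\bS^2}\big(|\Gamma u|^2+|\pa_s\Gamma u|^2\big)\,d\omega\le C(s_1)\,\cF_s[u]\qquad(s\le s_1).
\]
Combining this with \eqref{local}, \eqref{decay} and Lemma \ref{lem:K}, and summing a geometric series, we obtain the estimate on which the rest of the paper relies.

\begin{proposition}\label{prop:key}
For every compact $\mathcal K\subset\oM$ there is $C_{\mathcal K}$ such that
\begin{equation}\label{key}
\|\Gamma Gf\|_*+\|K\Gamma Gf\|\le C_{\mathcal K}\|f\|_{L^2}\qquad\text{whenever }\supp f\subset\mathcal K .
\end{equation}
\end{proposition}

\noindent It will be important that $\mathcal K$ is allowed to meet the horizon.

\section{The state induced by the horizon}

Throughout this section $(g,q)$ is an admissible background.

\ssb{From the bulk algebra to the horizon algebra}
Let $\cS(M)=E\,C_0^\infty(M;\bR)$ be the space of real solutions of $P\varphi=0$ with compactly supported Cauchy data. Its symplectic form is
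\[
\sigma_M(\varphi_1,\varphi_2)=\int_S(\varphi_2\nabla_n\varphi_1-\varphi_1\nabla_n\varphi_2),
\]
where $S$ is a spacelike Cauchy surface of $M$ with future unit normal $n$. Let $\cW(M)$ and $\cW(\scrim)$ be the Weyl $C^*$-algebras of $\cS(M)$ and $\cS(\scrim)$, with the convention $W(\psi)W(\psi')=e^{i\sigma(\psi,\psi')/2}W(\psi+\psi')$.

Let $\mathfrak H$ be the symmetric Fock space over $\cH$, with vacuum $\Upsilon$ and Weyl operators $\mathrm w(h)=e^{i(a(h)+a^*(h))}$. By Lemma \ref{lem:K}, $W(\psi)\mapsto\mathrm w(K\psi)$ is a representation of $\cW(\scrim)$. The vector $\Upsilon$ defines the quasifree {\bf horizon vacuum} $\lambda(W(\psi))=e^{-\|K\psi\|^2/2}$.

If $\varphi=Ef$, then $E^+f$ vanishes near $\scrim$. Hence $\varphi$ has horizon data $\Gamma\varphi=\Gamma Gf$.

\begin{theorem}\label{thm:embed}
{\bf (a)} $\Gamma$ maps $\cS(M)$ into $\cS(\scrim)$, and $\sigma(\Gamma\varphi_1,\Gamma\varphi_2)=\sigma_M(\varphi_1,\varphi_2)$.

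{\bf (b)} There is an isometric $*$-homomorphism $\imath:\cW(M)\to\cW(\scrim)$ with $\imath(W(\varphi))=W(\Gamma\varphi)$. Thus $\lambda_M:=\lambda\circ\imath$ is a quasifree state on $\cW(M)$.

{\bf (c)} $\lambda_M$ does not depend on the coordinates $(s,X)$. It is invariant under every isometry of $\oM$ which preserves $q$ and the time orientation.
\end{theorem}

\begin{proof}
(a) The first claim is part of \eqref{key}. Let $\varphi_i=Ef_i$, and take $s_1$ later than the supports of the $f_i$. Consider the conserved current $\varphi_2\nabla\varphi_1-\varphi_1\nabla\varphi_2$ on the slab $[s_0,s_1]\times\overline B$.

Near $\Sigma_{s_1}$ we have $\varphi_1=-E^+f_1$, and $\supp E^+f_1\cap\{s\le s_1\}$ is compact in $M$. Green's formula for $E^+f_1$ and $\varphi_2$ shows that the flux through $\Sigma_{s_1}$ is $-\int f_1\varphi_2\,d\mu_g$. The same computation with a Cauchy surface of $M$ shows that this number is $\sigma_M(\varphi_1,\varphi_2)$.

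This flux is the sum of the fluxes through $\Sigma_{s_0}$ and through the horizon. The first is bounded by $C(\cE_{s_0}[\varphi_1]\cE_{s_0}[\varphi_2])^{1/2}$, which tends to zero as $s_0\to-\infty$ by \eqref{decay}. With $\psi_i=\Gamma\varphi_i$, the second is
\[
\int_{s_0\le s\le s_1}(\varphi_2L\varphi_1-\varphi_1L\varphi_2)\,ds\,dA
=\int_{s_0\le s\le s_1}(\psi_2\pa_s\psi_1-\psi_1\pa_s\psi_2)\,ds\,d\omega ,
\]
because the derivatives of $J$ cancel. It tends to $\sigma(\psi_1,\psi_2)$.

(b) By (a), $\Gamma$ is injective and symplectic. The claim follows from the uniqueness of Weyl algebras \cite{BR}, as in \cite[Theorem 4.2]{DMP1}.

(c) The integral $\int_0^\infty2k|\widehat\psi(k,\omega)|^2dk$ is unchanged under $\ell\mapsto a\ell+b$ with $a>0$. Relabelling the generators multiplies $J$ by a function of $\omega$ in such a way that $J^2d\omega$ is unchanged. So $\|K\Gamma\varphi\|$ depends only on $\varphi$ and on the geometry of $\scrim$.
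\end{proof}

\noindent For a horizon in the Bondi form of \cite{DMP1}, labelled by the Bondi angles, $J$ is the constant $|\gamma|$. So $\lambda_M$ is the state proposed there.

\ssb{The Hadamard property}
For $f\in C_0^\infty(M;\mathbb C)$ put $\Phi(f)=K\Gamma Gf$. By \eqref{key}, $\Phi$ is an $\cH$-valued distribution. The two-point function of $\lambda_M$ is the distribution
\[
\Lambda(f,f')=\langle\Phi(\bar f),\Phi(f')\rangle .
\]
Let $\cN^\pm$ be the set of non-zero null covectors $\zeta$ such that $\pm\zeta(w)>0$ for all future-directed timelike $w$. Write $\sim$ for the relation of lying on the same null bicharacteristic.

\begin{theorem}\label{thm:had}
If $q$ is conormal, in particular if it is smooth up to $\scrim$, then $\lambda_M$ is a Hadamard state in the sense of \cite{Ra}:
\[
\WF(\Lambda)=\{(x,\zeta;x',-\zeta'):(x,\zeta)\sim(x',\zeta'),\ \zeta\in\cN^-\}.
\]
\end{theorem}

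\noindent The proof is in the Appendix. It uses oscillating approximate solutions which cross the horizon with negative frequency. Their errors are controlled by \eqref{key}, so no estimate on higher derivatives near $i^-$ is needed.

\ssb{Reconstruction of the bulk algebras, and purity}
For a past set $O$ define the von Neumann algebras
\begin{align*}
\cR(O)&=\{\mathrm w(K\Gamma Ef):f\in C_0^\infty(O\cap M;\bR)\}'',\\
\cR_{\scrim}(O)&=\{\mathrm w(K\psi):\psi\in C_0^\infty(O\cap\scrim;\bR)\}''.
\end{align*}
Since $O$ is a past set, $O\cap\scrim=\{\ell<c_O(\omega)\}$ for a lower semicontinuous function $c_O$. By Proposition \ref{prop:geo}(c), $c_O$ takes values in $(-\infty,+\infty]$.

\begin{theorem}\label{thm:rec}
For every past set $O$ the following hold.

{\bf (a)} $\cR(O)=\cR_{\scrim}(O)$.

{\bf (b)} $\Upsilon$ is cyclic for $\cR(O)$.

{\bf (c)} If $c_O=+\infty$ almost everywhere, then $\cR(O)$ is the algebra of all bounded operators on $\mathfrak H$. Otherwise it is a factor of type III$_1$.

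{\bf (d)} If $c_O<+\infty$ almost everywhere, then $\Upsilon$ is separating for $\cR(O)$. The modular group $\Delta^{it}$ is the second quantisation of the action on horizon data of
\[
(\ell,\omega)\mapsto\big(c_O(\omega)+e^{2\pi t}(\ell-c_O(\omega)),\ \omega\big).
\]
\end{theorem}

We use three known facts. The first two are collected in \cite[Sections 2.3, 2.4]{MTW}.
\begin{itemize}
\item[(i)] Let $\mathsf h_c$ be the closure of $KC_0^\infty((-\infty,c);\bR)$ in $\mathfrak h=L^2(\bR^+;2k\,dk)$. Then $\mathsf h_\infty=\mathfrak h$. For finite $c$ the real subspace $\mathsf h_c$ is cyclic and separating, and its modular group acts by $\ell-c\mapsto e^{2\pi t}(\ell-c)$.
\item[(ii)] For a real subspace $\mathsf H\subset\cH$, the algebra $\mathrm w(\mathsf H)''$ depends only on the closure of $\mathsf H$. The vacuum is cyclic, or separating, exactly when this closure is. If it is both, the modular group is the second quantisation of that of the closure.
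\item[(iii)] If the only vectors invariant under the modular group are the multiples of the given cyclic and separating vector, then the algebra is trivial or a factor of type III$_1$ \cite{Lo}.
\end{itemize}

\begin{proof}
(a) By (ii) it suffices to show that the two real subspaces which define the algebras have the same closure.

Let $f\in C_0^\infty(O\cap M;\bR)$. Then $\psi=\Gamma Gf$ is supported in $J^-(\supp f)\cap\scrim\subset O$. The pieces $\psi_j$ in the proof of Lemma \ref{lem:K} have compact support in $O\cap\scrim$. Mollifying them shows that $\psi$ is a $\|\cdot\|_*$-limit of functions in $C_0^\infty(O\cap\scrim;\bR)$, all vanishing beyond a fixed $s_1$. This gives one inclusion.

Conversely, let $\psi\in C_0^\infty(O\cap\scrim;\bR)$. Choose any real $u\in C_0^\infty(O)$ with $\Gamma u=\psi$. The function $f=Pu$ is bounded and smooth in $M$, and $Gf=u$ by uniqueness. Cutting $f$ off near the boundary gives $f_n\in C_0^\infty(O\cap M;\bR)$, supported in $\supp u$, with $f_n\to f$ in $L^2$. By \eqref{key}, $K\Gamma Gf_n\to K\psi$.

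(b)--(d) We claim that the common closure is
\[
\mathsf H=\{h\in\cH:\ h(\cdot,\omega)\in\mathsf h_{c_O(\omega)}\text{ for almost every }\omega\}.
\]
It is clearly contained in $\mathsf H$. Suppose that $h\in\mathsf H$ is real-orthogonal to it. Test $h$ against products $\alpha(\ell)\beta(\omega)$, where $\alpha\in C_0^\infty(-\infty,r)$, the number $r$ is rational, and $\beta$ is supported in the open set $\{c_O>r\}$. Using a countable dense family of $\alpha$, we find that for almost every $\omega$ the vector $h(\cdot,\omega)$ is real-orthogonal to every $\mathsf h_r$ with rational $r<c_O(\omega)$. These spaces have dense union in $\mathsf h_{c_O(\omega)}$. Hence $h=0$, which proves the claim.

Split $\cH=\cH_f\oplus\cH_\infty$ according to whether $c_O(\omega)$ is finite or infinite. Then $\mathsf H=\mathsf H_f\oplus\cH_\infty$. Multiplication by $e^{-ikc_O(\omega)}$ maps $\mathsf H_f$ onto $L^2(\{c_O<\infty\};\mathsf h_0)$, which is a direct sum of copies of $\mathsf h_0$. Now (b) and (d) follow from (i) and (ii).

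Finally, $\cR(O)$ is the tensor product of $\mathrm w(\mathsf H_f)''$ with all bounded operators on the Fock space over $\cH_\infty$. The modular group of $\mathsf H_f$ is unitarily equivalent to translations in $\log k$, so its spectrum is absolutely continuous. Its second quantisation therefore fixes only multiples of the vacuum. If $\cH_f\ne0$, fact (iii) shows that the first factor is of type III$_1$, and so is the product. This proves (c).
\end{proof}

Take $O=\oM$, so that $c_O=\ell_+$. Part (b) says that $(\mathfrak H,\Upsilon)$ carries the GNS representation of $\lambda_M$. Part (c) then settles the question of purity.

\begin{corollary}\label{cor:pure}
The state $\lambda_M$ is pure if and only if almost every generator of $\scrim$ is future complete. Otherwise it is a factor state of type III$_1$.
\end{corollary}

\begin{remark}
{\bf (1)} Completeness of the generators is part of the definition of the spacetimes of \cite{DMP1}. On those which are admissible, $\lambda_M$ is therefore pure, and the bulk observables are weakly dense in the horizon algebra.

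{\bf (2)} Part (d) applies to the chronological past of every event of $M$. The proof shows that its algebra, together with $\Upsilon$, is unitarily equivalent to the algebra and vacuum of the de Sitter static patch, for which $\ell_+\equiv1$. Thus the Gibbons-Hawking thermal property persists, as a KMS condition for the dilations in (d), on backgrounds with no Killing field.
\end{remark}

\ssb{FRW universes, and the limits of the construction}
Let $a>0$ be smooth on $(-\infty,0)$. Consider the Klein-Gordon operator $-\Box+\xi R+m^2$ of the metric $g_{FRW}=a(\tau)^2(-d\tau^2+dx^2)$ on $(-\infty,0)\times\bR^3$. Put
\[
q_a(\tau)=2+\tau^2\Big(m^2a^2+(6\xi-1)\frac{a''}{a}\Big).
\]

\begin{corollary}\label{cor:frw}
Suppose that $q_a(\tau)$ has a positive limit as $\tau\to-\infty$. Then the horizon state $\lambda_M$ exists and is pure, and Theorem \ref{thm:rec} holds. If in addition each $(\tau\pa_\tau)^nq_a$ is bounded as $\tau\to-\infty$, then $\lambda_M$ is Hadamard.
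\end{corollary}

\noindent The proof, a conformal reduction to the de Sitter metric, is in the Appendix.

\begin{remark}
{\bf (1)} Under the hypotheses of \cite[Theorem 4.5]{DMP1} the limit of $q_a$ is $m^2\gamma^2+12\xi$. The threshold $2$ of that theorem is thus replaced by $0$, without the faster decay required in \cite{DMP2}. The derivative bounds hold whenever $-\tau a$ extends smoothly to the horizon, as it is taken to do in those papers.

{\bf (2)} Let $a=(-\tau)^{-1}(1+(-\tau)^{-\alpha})$ with $0<\alpha<1$. The horizon is then a parallelly propagated curvature singularity, by the criterion of \cite{YQ}. Nevertheless all conclusions hold if $m^2+12\xi>0$. For power-law inflation, $a=(-\tau)^{-p}$ with $p>1$, they hold if $2+(6\xi-1)p(p+1)>0$.
\end{remark}

Two examples show why the hypotheses of Definition \ref{def:adm} cannot simply be dropped.

\begin{proposition}\label{prop:sharp}
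{\bf (a)} There is a spacetime satisfying \cite[Definition 3.1]{DMP1}, equal to de Sitter space near $\scrim$, on which restriction to $\scrim$ fails to be symplectic for all $m$ and $\xi$.

{\bf (b)} On the expanding de Sitter patch with $q=0$ there is $\varphi\in\cS(M)$ with $K\Gamma\varphi\notin\cH$.
\end{proposition}

\begin{proof}
(a) In the expanding patch replace $g_0$ by $g_0+b\,|dX|^2$. Here $b\ge0$ is smooth, is supported in $\{s\le0,\ |X|\le\frac12\}$, and satisfies $b\ge e^{-2s}$ on $\{s\le-1,\ |X|\le\frac14\}$. The light cones become narrower, so global hyperbolicity persists. The conditions of \cite[Definition 3.1]{DMP1} near $\scrim$ are unaffected, and the timelike field required there can be chosen freely away from $\scrim$.

In the last region causal curves have $|dX/ds|\le e^s$. So the causal past of $U=\{s<-3,\ |X|<\frac18\}$ stays in $|X|<\frac14$. For $f\in C_0^\infty(U)$ the solution $Ef$ then vanishes near $\scrim$. But $\sigma_M$ does not vanish identically on these solutions.

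(b) Let $r=|x|$, and let $F$ be smooth with $F(z)=|z|$ for $|z|\ge1$. The function
\[
\varphi=(1-\tau\pa_\tau)\,\frac{F(\tau+r)-F(\tau-r)}{r}
\]
is smooth and solves $\pa_\tau^2\varphi-\frac2\tau\pa_\tau\varphi-\Delta\varphi=0$. It vanishes for $r>|\tau|+1$, where the quotient equals $2\tau/r$. So $\varphi\in\cS(M)$. On the horizon $z=\tau+r$ is an affine parameter, and $\varphi$ takes the value $F'(z)-1$. This equals $0$ for $z\ge1$ and $-2$ for $z\le-1$. Its Fourier transform behaves like a non-zero multiple of $1/k$ as $k\to0$, so $\int k|\widehat{\Gamma\varphi}|^2dk$ diverges.
\end{proof}

\noindent Part (b) is the horizon form of the well-known infrared problem of the massless minimally coupled field \cite{Al}.

\section{Conclusions and open issues}

The bulk-to-horizon construction of \cite{DMP1} does not depend on homogeneity or isotropy. If the background is close to de Sitter space near $i^-$ and the effective mass is positive, the preferred state exists, and it is Hadamard for conormal potentials. Its purity is decided by the completeness of the horizon. The observables of each past set are exactly those of its part of the horizon.

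Three restrictions remain. First, we assumed closeness to de Sitter space near $i^-$. It enters only through Proposition \ref{prop:geo}(b),(c), the bounds \eqref{kappa} and the decay \eqref{decay}, so other asymptotic geometries with these properties can be treated in the same way. Geometries with trapped null geodesics would need a new argument. Second, the horizon was assumed smooth, at least conformally. If caustics form, our results apply only to the region before them. Third, the field is linear, and we have not addressed the extension to interacting fields proposed in \cite{DMP1}.

\appendix
\section{Proofs of the technical statements}

In the region $s\le0$ we write $t=-s$, so that $t$ increases towards the past and $g_0=-dt^2+|dX-X\,dt|^2$. With $X=e^tx'$ this is the flat FRW metric $-dt^2+e^{2t}|dx'|^2$. We also write $\epsilon=\epsilon_\mu$ and $\varrho=1-|X|^2$.

\medskip
\noindent{\bf Proof of Proposition \ref{prop:geo}.}
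(a) Extend the lapse, the shift and the spatial metric smoothly to $\hM$, keeping the lapse and the spatial metric positive, and giving all three their Minkowski values for $|X|\ge2$. On compact $s$-intervals the coordinate speed of causal curves is bounded. Hence the level sets of $s$ are Cauchy surfaces.

Let $w$ be a future-directed causal vector with $ds(w)=1$. On $\scrim$ we have $d\varrho(w)\ge0$. By smoothness and compactness, $d\varrho(w)\ge-C\varrho$ on each slab. Gronwall's inequality gives $J^+(M)\subset M$. If $x\in\oM$, then $I^+(x)\subset M$ because the chronological relation is open, and so $J^+(x)\subset\oM$. Finally, $M$ is open and causally convex in $\hM$, hence globally hyperbolic.

(b) A null geodesic parametrised by $s$ has bounded velocity on each slab. Followed to the past, it either reaches $\scrim$ or stays in $M$ for all $t\to\infty$. In the first case it is transversal, since otherwise it would be a generator. We exclude the second case.

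For $t\ge0$ put $v=dX/dt$ and $Q(t,X,v)=g(\pa_t+v,\pa_t+v)$. For $g_0$ this function is $Q_0=|v-X|^2-1$, so null vectors have $|v|\le3$ if $\epsilon$ is small. The geodesic equation reads $\dot v=F(t,X,v)$, where $F$ is a polynomial in $v$ whose coefficients are Christoffel symbols. For $g_0$ the peculiar velocity $v-X$ obeys $\frac d{dt}(v-X)=Q_0\,(v-X)$, that is, $F_0=v+Q_0\,(v-X)$.

The generators of $\scrim$ have a velocity $b(t,X)$ which is tangent to the unit sphere and is $O(\epsilon)$ in $C^2$. Extend it to $\overline B$, keeping this bound and $b\cdot X=0$. Define $w=v-b(t,X)$ and
\[
e(t,X,v)=F-Q\,(v-X)-\pa_tb-(v\cdot\nabla)b-w .
\]
Along a null geodesic $\dot w=w+e$. The function $e$ vanishes identically for $g_0$, so it is $O(\epsilon)$ in $C^1$ with respect to $(X,v)$, for $|v|\le3$. It also vanishes when $|X|=1$ and $v=b$, because the generators are null geodesics with $w\equiv0$. Therefore
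\[
|e|\le C\epsilon\,(|w|+1-|X|).
\]
Next, $Q(t,X,b)-(|X|^2-1)$ vanishes for $|X|=1$ and is $O(\epsilon)$ in $C^1$. So
\begin{equation}\label{Qb}
Q(t,X,b(t,X))\le-\tfrac12(1-|X|).
\end{equation}
Since $Q(t,X,v)=0$ along the geodesic, \eqref{Qb} implies $1-|X|\le C|w|$. In particular $w\ne0$ in $M$, and $|e|\le C\epsilon|w|$. For small $\epsilon$ we obtain $\frac d{dt}|w|\ge\frac12|w|$. As $w$ is bounded, the geodesic cannot stay in $M$.

(c) Let $O$ be a past set. Follow a past-directed timelike curve from a point of $O\cap M$, and continue along a generator if it reaches $\scrim$. Since $O$ is open, it contains a point of $M$ with $t>0$. From that point move with velocity $v=b-\delta(1-|X|)X$. For small $\delta>0$ this is timelike, by \eqref{Qb}, and it reaches $|X|\le\frac12$ in finite time.

For small $\epsilon$ every velocity with $|v-X|\le\frac34$ is timelike. So we may go on to $X=0$ with radial speed $\frac14$, rest there for any time, and then move outwards with radial speed $\frac12$ in any direction. In this way we reach every point of $\oM$ with $t$ large enough. $\Box$

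\medskip
\noindent{\bf Proof of Proposition \ref{prop:G}.}
By linearity we may take all functions real. Put
\[
T_{ab}=\nabla_au\nabla_bu-\tfrac12g_{ab}(\nabla^cu\nabla_cu+\mu^2u^2).
\]
Let $u$ be smooth on a slab and vanish near $\Sigma_{s_1}$. Apply the divergence theorem to $T_{ab}\nabla^bs$ between $\Sigma_s$ and $\Sigma_{s_1}$. The term on $\Sigma_s$ is comparable to $\cE_s[u]$. The term on the null boundary has the same sign and is comparable to $\int\cF_{s'}[u]\,ds'$. The divergence is bounded by $C(|Pu|^2+u^2+|\pa u|^2)$. Gronwall's inequality gives \eqref{local} with $f=Pu$. The constant depends on $q$ only through its supremum on the slab.

Choose $f_n\in C_0^\infty(M\cap\{s<s_1\})$ with $f_n\to f$ in $L^2$. Let $q_n=\chi_nq$, where $0\le\chi_n\le1$ are smooth, vanish near $\scrim$, and tend to $1$ in $M$. Let $u_n$ be the smooth advanced solution of $(-\Box+q_n)u_n=f_n$ in $\hM$. On each slab the $u_n$ are bounded in $H^1$, hence in $L^4$, while $q_n\to q$ in $L^4$. So $Pu_n=f_n+(q-q_n)u_n\to f$ in $L^2$. The estimate applied to $u_n-u_{n'}$ shows that the sequence is Cauchy. Its limit has the stated properties.

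Let $u$ be any distributional solution vanishing for large $s$, and let $f'\in C_0^\infty(M)$. Then $\supp u\cap\supp E^+f'$ is compact in $M$, so $\int uf'\,d\mu_g=\int f\,E^+f'\,d\mu_g$. This proves uniqueness and the last assertion. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:decay}.}
Take $u$ real, and let $\nabla_X$ denote the Euclidean gradient. Set
\[
N=\pa_t+X\cdot\nabla_X,\qquad Z=N+A\pa_t,\qquad A=\frac9{\mu^2},\qquad
\delta=\frac1{8(1+\mu^2)},\qquad\beta=\frac32-\delta .
\]
With $T_{ab}$ as above, define the current $j_a=-T_{ab}Z^b-\beta u\nabla_au$. Where $Pu=0$,
\[
D:=-\nabla^aj_a=T^{ab}\nabla_aZ_b+\beta(\nabla^cu\nabla_cu+\mu^2u^2)+(q-\mu^2)\,u\,(Zu+\beta u).
\]
With $r=|X|$ and $\mathbb E(t)=\int_Bj^t\sqrt{-g}\,dX$, the divergence theorem gives, for almost every $t\ge-s_0$,
\begin{equation}\label{balance}
-\frac{d\mathbb E}{dt}=\int_BD\,\sqrt{-g}\,dX+\int_{\pa B}j^r\sqrt{-g}\,dS .
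\end{equation}

{\em The model case.} We first evaluate these quadratic forms for $g=g_0$ and $q=\mu^2$. Then $\sqrt{-g}=1$, the field $\pa_t$ is Killing, $\nabla t=-N$ and $\nabla_aN_b=g_{ab}+N_aN_b$. On the boundary $\nabla r=-\pa_t$. Put $p=Nu$ and $\mathsf e=\frac12(p^2+|\nabla_Xu|^2+\mu^2u^2)$. One finds
\begin{align*}
j^t&=\mathsf e+A\,(\mathsf e-p\,X\cdot\nabla_Xu)+\beta up,\\
D&=\delta p^2+(1-\delta)|\nabla_Xu|^2-\delta\mu^2u^2,\\
j^r|_{r=1}&=(A+\tfrac12)(\pa_tu)^2+\tfrac12|\nabla_{\bS^2}u|^2+\tfrac12\mu^2u^2+\beta u\,\pa_tu .
\end{align*}
Since $|X|\le1$, we have $A(\mathsf e-p\,X\cdot\nabla_Xu)\ge\frac92u^2$. Also $\beta|up|\le\frac14p^2+\frac94u^2$. Hence $j^t\ge\frac12\mathsf e$. Similarly $\beta|u\,\pa_tu|\le\frac14\mu^2u^2+A(\pa_tu)^2$, so that
\[
j^r\ge\tfrac12(\pa_tu)^2+\tfrac12|\nabla_{\bS^2}u|^2+\tfrac14\mu^2u^2 .
\]
Integrating the Euclidean divergence of $u^2X$ over $B$ gives
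\[
2\int_Bu^2\le\int_B|\nabla_Xu|^2+\int_{\pa B}u^2 .
\]
Multiply this by $\delta\mu^2$ and use it on the negative term of $D$. The right-hand side of \eqref{balance} is then at least
\[
\int_B\Big(\delta p^2+\tfrac78|\nabla_Xu|^2+\delta\mu^2u^2\Big)
+\int_{\pa B}\Big(\tfrac12(\pa_tu)^2+\tfrac12|\nabla_{\bS^2}u|^2+\tfrac18\mu^2u^2\Big)\ \ge\ 2c\,(\cE+\cF),
\]
where $c>0$ depends only on $\mu$. These inequalities hold for arbitrary values of $u$ and $\pa_tu$ on the slice.

{\em The general case.} The integrands in $\mathbb E$ and in \eqref{balance} are quadratic forms in $(u,\pa u)$. Their coefficients differ from the model ones by at most $C(\mu)\epsilon$. It remains to check that the boundary form does not contain the transversal derivative $\pa_ru$. We have
\[
-j^r=(g^{ra}\pa_au)(Zu+\beta u)-\tfrac12Z^r(g^{ab}\pa_au\,\pa_bu+\mu^2u^2).
\]
The terms in which $\pa_ru$ is multiplied by $g^{rI}$, with $I$ a tangential index, cancel. All other terms containing $\pa_ru$ have the factor $g^{rr}$, which vanishes because $\scrim$ is null. So the total error in \eqref{balance} is at most $C(\mu)\epsilon\,(\cE+\cF)$.

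For small $\epsilon_\mu$ we conclude that $\mathbb E$ is comparable to $\cE$ and that $d\mathbb E/dt\le-c\,(\cE+\cF)$. Thus $\mathbb E$ decays exponentially. Integrating the same inequality from $t$ to $\infty$ bounds the flux, and \eqref{decay} follows. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:had}.}
For $h\in\cH$ consider the scalar distribution $\Phi_h=\langle h,\Phi(\cdot)\rangle$. If $f\in C_0^\infty(M)$, then $GPf=f$ has zero horizon data, so $P\Phi_h=0$. Hence $\WF(\Phi_h)$ is a union of null bicharacteristics of $M$ \cite{DH}. We first show that
\begin{equation}\label{WFh}
\WF(\Phi_h)\subset\cN^+ .
\end{equation}
Fix a bicharacteristic in $\cN^+$. By Proposition \ref{prop:geo}(b) it reaches a point $x_*\in\scrim$ with a covector $\zeta_*$ such that $\zeta_*(\pa_\ell)>0$. It suffices to find one point $(x_0,\zeta_0)$ of this bicharacteristic, with $x_0\in M$, such that $(x_0,-\zeta_0)\notin\WF(\Phi_h)$. The tools in Steps 1 to 4 are the standard ones of geometrical optics \cite{GS}.

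{\em Step 1: the phase.} Use coordinates $(\varrho,y)$ near $x_*$, where $y=(\ell,\omega^1,\omega^2)$ on $\scrim$. Let $\eta_*$ be the restriction of $\zeta_*$ to $T\scrim$. Since $\nabla\varrho$ is a non-zero multiple of $\pa_\ell$ on $\scrim$, we have $g^{-1}(d\varrho,\zeta_*)\ne0$. Hamilton-Jacobi theory gives a smooth real function $S(x,\eta)$, homogeneous of degree one in $\eta$, with
\[
g^{-1}(dS,dS)=0,\qquad S|_{\varrho=0}=y\cdot\eta,\qquad dS(x_*,\eta_*)=\zeta_* .
\]
It is defined for $x$ in a small coordinate half-ball $U$ about $x_*$ and $\eta$ in a small cone $V$ about $\eta_*$. We may assume that $\eta_\ell\ge c|\eta|$ and $g^{-1}(d\varrho,dS)\ne0$ there. Choose $\chi\in C_0^\infty(\scrim)$ with $\chi(x_*)=1$, and $\varrho_1>0$, such that the integral curves of $\nabla S$ issuing from $\supp\chi$ stay in a compact subset of $U$ while $\varrho\le\varrho_1$.

{\em Step 2: the amplitude.} Let $\mathcal A$ be the space of functions, smooth for $0<\varrho\le\varrho_1$, which remain bounded under repeated application of $\varrho\pa_\varrho$ and $\pa_y$. Let $\mathcal A^1=\{a\in\mathcal A:\pa_\varrho a\in\mathcal A\}$. Dependence on $\eta$ is understood to be smooth with values in these spaces. Since $q\in\mathcal A$ and $g^{\varrho\varrho}$ is $\varrho$ times a smooth function, $P$ maps $\mathcal A^1$ into $\mathcal A$. We have
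\[
P(e^{iS}a)=e^{iS}(-i\mathcal Ta+Pa),\qquad\mathcal T=2\nabla^bS\,\nabla_b+\Box S .
\]
Solve the transport equations
\[
\mathcal Ta_0=0,\quad a_0|_{\varrho=0}=\chi;\qquad\mathcal Ta_{n+1}=-iPa_n,\quad a_{n+1}|_{\varrho=0}=0 .
\]
To do so, change $y$ to coordinates which are constant along $\nabla S$, keeping $\varrho$ fixed. This preserves $\mathcal A$ and $\mathcal A^1$. It turns $\mathcal T$ into a non-vanishing smooth multiple of $\pa_\varrho$, plus a smooth function. Integration in $\varrho$ maps $\mathcal A$ into $\mathcal A^1$, because $\int_0^\varrho F=\varrho\int_0^1F(\varrho r)\,dr$. By induction $a_n\in\mathcal A^1$, and $a_n$ is homogeneous of degree $-n$ in $\eta$.

Let $a\sim\sum a_n$ be a Borel sum in the Fr\'echet space $\mathcal A^1$, and put $v_\eta=e^{iS}a$ for $|\eta|\ge1$. This is a Lipschitz function of $x$, supported on the integral curves through $\supp\chi$, and
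\[
v_\eta|_{\varrho=0}=\chi e^{iy\cdot\eta},\qquad\|Pv_\eta\|_{L^\infty}=O(|\eta|^{-\infty}).
\]

{\em Step 3: the test functions.} Take a non-zero $\alpha\in C_0^\infty(0,\varrho_1)$. For $\Theta=(\eta,\nu)$ with $\eta\in V$ and $|\nu|\le|\eta|$, define
\[
\theta_\nu(\varrho)=\int_\varrho^\infty\alpha(r)e^{i\nu r}\,dr,\qquad
f_\Theta=P(\theta_\nu v_\eta)-\theta_\nu Pv_\eta .
\]
The functions $\theta_\nu$ are uniformly bounded, constant near $\varrho=0$, and zero for $\varrho\ge\varrho_1$. So $f_\Theta\in C_0^\infty(M)$. Expanding the commutator gives $f_\Theta=e^{i\phi}b$, where $\phi=S+\nu\varrho$ and $b(x,\Theta)$ is a symbol of order one with principal part
\[
i\alpha\,\big(2g^{-1}(d\varrho,dS)+\nu g^{\varrho\varrho}\big)\,a_0 .
\]
Choose $x_0$ on the given geodesic, near $x_*$, with $\alpha(\varrho(x_0))\ne0$. Then $b$ is elliptic at $(x_0,\Theta_0)$, where $\Theta_0=(\eta_*,0)$. The covector $\zeta_0=d_x\phi(x_0,\Theta_0)$ lies on the given bicharacteristic.

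By uniqueness in Proposition \ref{prop:G}, $Gf_\Theta=\theta_\nu v_\eta-G(\theta_\nu Pv_\eta)$. Therefore
\[
\Phi(f_\Theta)=\theta_\nu(0)\,K\big(J\chi e^{iy\cdot\eta}\big)-K\Gamma G(\theta_\nu Pv_\eta).
\]
In the first term the Fourier transform of $J\chi\in C_0^\infty$ is evaluated at $k+\eta_\ell\ge k+c|\eta|$, so this term is $O(|\eta|^{-\infty})$ in $\cH$. The second term is $O(|\eta|^{-\infty})$ by \eqref{key}. Hence
\begin{equation}\label{rapid}
\|\Phi(f_\Theta)\|=O(|\Theta|^{-\infty}).
\end{equation}

{\em Step 4: microlocal regularity.} At $\varrho=0$ the matrix $\pa_x\pa_\Theta\phi$ is triangular with unit diagonal. Let $\chi_1(\Theta)$ be a conic cutoff, supported near the ray through $\Theta_0$ and in $|\eta|\ge1$, and equal to $1$ near that ray for large $\Theta$. Define
\[
(\mathsf Au)(x)=\int e^{-i\phi(x,\Theta)}\,\overline{b(x,\Theta)}\,\chi_1(\Theta)\,u(f_\Theta)\,d\Theta .
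\]
The kernel of $\mathsf A$ has phase $\phi(x',\Theta)-\phi(x,\Theta)=(x-x')\cdot\Xi$, where
\[
\Xi=-\int_0^1d_x\phi\big(x+r(x'-x),\Theta\big)\,dr .
\]
If $U$ and the support of $\chi_1$ were chosen small enough, $\Theta\mapsto\Xi$ is a change of variables. So $\mathsf A$ is a pseudodifferential operator, elliptic at $(x_0,-\zeta_0)$. By \eqref{rapid}, $\mathsf A\Phi_h$ is smooth. Thus $(x_0,-\zeta_0)\notin\WF(\Phi_h)$, and \eqref{WFh} is proved.

{\em Step 5: the two-point function.} Let $\chi_2$ be a cutoff in a chart of $M$, and let $V'$ be a closed cone such that $\supp\chi_2\times V'$ does not meet $\cN^+$. By \eqref{WFh}, $\Phi_h(\chi_2e^{-i\zeta\cdot x})$ decreases rapidly on $V'$ for every $h$. By the uniform boundedness principle, so does $\|\Phi(\chi_2e^{-i\zeta\cdot x})\|$. The Cauchy-Schwarz inequality, as in \cite[Proposition 2.2]{SVW}, now gives
\[
\WF(\Lambda)\subset(\cN^-\cup0)\times(\cN^+\cup0).
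\]
The transposed kernel $\Lambda^T$ satisfies the same inclusion with the signs exchanged, so the two wavefront sets are disjoint. By Theorem \ref{thm:embed}(a) and Lemma \ref{lem:K}, $\Lambda-\Lambda^T=iE$. Hence $\WF(E)$ is the disjoint union of $\WF(\Lambda)$ and $\WF(\Lambda^T)$. The theorem follows from the known form of $\WF(E)$, which consists of all $(x,\zeta;x',-\zeta')$ with $\zeta$ null and $(x,\zeta)\sim(x',\zeta')$ \cite{DH,Ra}. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor:frw}.}
Let $g$ be the de Sitter metric of subsection \ref{sec:model} and $\Omega=-\tau a$, so that $g_{FRW}=\Omega^2g$. Conformal covariance, together with $R_g=12$ and $R_{FRW}=6a''/a^3$, gives
\[
(-\Box_{FRW}+\xi R_{FRW}+m^2)(\Omega^{-1}u)=\Omega^{-3}(-\Box_g+q_a)u .
\]
Multiplication by $\Omega$ identifies the symplectic spaces of solutions, and it preserves supports and wavefront sets. So it suffices to show that $(g,q_a)$ is admissible on $\oM=\{Y^0+Y^4\ge0\}$.

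The function $Y^0$ is proper on $\oM$ and has timelike gradient. Let $F_1$ be smooth, equal to the identity on $(-\infty,-1]$, with $F_1'>0$ on $(-\infty,0)$, and constant on $[0,\infty)$. Extend $F_1(s)$ by this constant to the part of $\oM$ where $s$ is not defined. Let $F_2$ be smooth and unbounded, with $F_2=0$ on $(-\infty,-2]$ and $F_2'>0$ elsewhere. Put
\[
\tilde s=F_1(s)+F_2(Y^0).
\]
Since $Y^0\le-2$ implies $e^{-s}\ge4$, the gradient of $\tilde s$ is timelike everywhere. The function $\tilde s:\oM\to\bR$ is proper and onto, and it equals $s$ in the far past. Choose a vector field tangent to $\scrim$, with derivative $1$ on $\tilde s$, and equal to $\pa_s$ in the far past. Its flow identifies $\oM$ with $\bR\times\overline B$. Conditions 1 and 2 of Definition \ref{def:adm} follow.

The function $-1/\tau=Y^0+Y^4$ is a defining function of $\scrim$. It is bounded on compact sets, and it is at most $e^s$ in the static patch. Hence condition 3 holds, and condition 4 holds after a shift of $\tilde s$. The bounds on $(\tau\pa_\tau)^nq_a$ imply that $q_a$ is conormal. Finally, the generators of $\scrim$ are complete straight lines of the hyperboloid, so Corollary \ref{cor:pure} gives purity. $\Box$

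\end{document}
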